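\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Idc}{I_\mathrm{dc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\info}{\mathcal{I}}

\begin{document}

\title{Reservoir computing with a single Josephson junction at the thermal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-multiplexed reservoir without a delay loop must carry its whole input history in the state of one device. For a Josephson junction (JJ), simulations with random masks have shown limited memory, a Lorenz prediction error near $0.07$, and particularly poor performance in the oscillating regime. Here we determine how the best performance over all masks scales with the thermal noise strength $\Gamma$, the ratio of thermal to Josephson energy. We construct a weak, task-independent mask with which an oscillating JJ and a linear readout compute every bounded Lipschitz function of the last $L$ analog inputs with error at most $\Gamma^{c/L}$ and reach a memory capacity of order $\ln(1/\Gamma)$. No mask or readout can improve these laws beyond the values of their constants. At the previously preferred fixed-point operation, the error can decrease only as a power of $1/\ln(1/\Gamma)$, and the capacity is at most of order $\sqrt{\ln(1/\Gamma)}$. For Lorenz prediction, the oscillating JJ has an error that vanishes as a power of the temperature and of the inverse number of virtual nodes. All results are proved for the full second-order junction equation. They are asymptotic, and the masks we construct are very long.
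\end{abstract}

\maketitle

\section{Introduction}

Reservoir computing processes a time series by driving a nonlinear system with it and training a linear combination of the responses~\cite{jaeger,maass}. In physical realizations the network is often replaced by one node. Each input is multiplied by a mask, and the response is sampled at $N$ instants, the virtual nodes~\cite{appeltant}. Memory is usually supplied by a delay loop. Experiments with spin-torque oscillators~\cite{torrejon} and studies of a single pendulum~\cite{mandal} show that useful tasks can also be solved without one. The memory provided by transients alone, however, often extends little beyond the preceding input~\cite{koch}.

Josephson junctions (JJs) are attractive for this purpose because they are fast, strongly nonlinear, and electrically controlled. After earlier work on junction chains~\cite{rowlands}, Baxevanis, L\"udge, and Hizanidis~\cite{source} simulated a reservoir made of one noise-free JJ with no delay loop. For one-step prediction of the Lorenz system they obtained a normalized root mean squared error (NRMSE) of $0.087$ in the fixed-point regime, $0.073$ near the onset of oscillations, and $0.28$ in the oscillating regime. They identified memory as the limitation and suggested adding delayed inputs or outputs.

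General theory does not tell us whether this limitation belongs to the junction or to the mask. The standard universality theorems let the dimension of the reservoir grow~\cite{boyd,grigoryeva,gonon}. A recent theorem for a single atom in front of a mirror uses delayed feedback, a growing number of field modes, and powers of the measured signal~\cite{ehlers}. Noise is known to restrict the memory of analog machines~\cite{orponen}, and quantitative limits are available for linear networks~\cite{ganguli} and for quantum reservoirs under depolarizing noise~\cite{baumann}. Masks and input encodings have been optimized for given reservoirs~\cite{hermans,cui}. We are not aware of matching upper and lower bounds on what a single classical node can compute with analog inputs at finite temperature.

In this work we give such bounds for the JJ. We keep the equation, the injection scheme, and the linear voltage readout of Ref.~\cite{source}. We add thermal noise of strength $\Gamma$, shift the input to a positive interval, and treat the mask as a design variable. Let $\err_L$ be the worst-case error on Lipschitz functions of the last $L$ inputs, and let $\MC$ be the memory capacity. For small $\Gamma$ and $2\le L\le c\ln(1/\Gamma)$, the optimal values in the oscillating regime satisfy
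\begin{gather}
 c\,\Gamma^{1/(L-1)}\le \err_L\le \Gamma^{c/L},\label{eq:law1}\\
 c\ln(1/\Gamma)\le \MC\le 2\ln(1/\Gamma)+C,\label{eq:law2}
\end{gather}
with positive constants $c$ and $C$. The lower bound on the error and the upper bound on the capacity hold in every regime. The fixed-point operation favored in Ref.~\cite{source} falls short of both laws for every mask.

Our construction combines three known ideas. The first is the storage of a sequence in one real number by contracting maps~\cite{siegelmann,tino}. The second is the action of M\"obius maps on the phase of a sinusoidally forced oscillator~\cite{watanabe,marvel}. The third is the Fourier design of pulses that act differently on different members of an ensemble~\cite{li,pryor}. We show that a weak scalar mask can carry out all three in the inertial, noisy junction at polynomial cost.

The paper proceeds as follows. Section~\ref{sec:model} describes the junction and the performance measures. Section~\ref{sec:results} constructs the mask, derives the thermal limit, analyzes the fixed-point regime, and treats the Lorenz task. Section~\ref{sec:concl} gives conclusions and limitations. The auxiliary lemmas are proved in the Appendices.

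\section{The Noisy Josephson Junction Reservoir}
\label{sec:model}

We first collect the dynamical properties of the junction that determine the mask. We then specify the reservoir and the way its performance is measured.

\subsection{Junction dynamics and phase response}

In dimensionless units, the resistively and capacitively shunted junction with Johnson noise obeys~\cite{likharev}
\begin{equation}
\begin{aligned}
 d\phi&=V\,d\tau,\\
 dV&=[\Idc+p(\tau)-\sin\phi-\alpha V]\,d\tau+\sqrt{2\alpha\Gamma}\,dW .
\end{aligned}
\label{eq:jj}
\end{equation}
Here $\phi$ is taken modulo $2\pi$, $\alpha>0$ is the damping, $p$ is the injected current, and $W$ is a Wiener process. The noise strength is $\Gamma=k_BT_b/E_J$, where $T_b$ is the bath temperature and $E_J$ the Josephson energy. Setting $\Gamma=0$ gives the model of Ref.~\cite{source}.

It is convenient to separate the noise. Let $dz=-\alpha z\,d\tau+\sqrt{2\alpha\Gamma}\,dW$ with $z(0)=0$, and put $\hat V=V-z$. Then
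\begin{equation}
 \phi'=\hat V+z,\qquad \hat V'=\Idc+p-\sin\phi-\alpha\hat V .
\label{eq:path}
\end{equation}
For bounded $p$ the variable $\hat V$ stays bounded, while $z(\tau)$ is Gaussian with variance at most $\Gamma$. Moreover,
\begin{equation}
 \PP\Big(\sup_{\tau\le t}|z(\tau)|>x\Big)\le4(1+t)\,e^{-cx^2/\Gamma}.
\label{eq:tail}
\end{equation}
To see this, bound $|z|$ on each unit interval by its initial value plus a martingale of quadratic variation at most $\Gamma(e^{2\alpha}-1)$. Then apply the Gaussian tail bound and the exponential maximal inequality~\cite{karatzas}.

For $\Idc>1$ the undriven, noise-free junction has a unique attracting limit cycle, on which $V>0$~\cite{levi}. Let $\omega$ be its frequency. Near the cycle there are phase and amplitude coordinates $(\psi,r)$ in which
\begin{equation}
 \psi'=\omega,\qquad r'=-\alpha r .
\label{eq:floquet}
\end{equation}
They depend smoothly on the bias (Ref.~\cite{guillamon} and Appendix~\ref{app:phase}). We scale $r$ so that they are valid for $|r|\le3$. In the presence of noise we apply them to $(\phi,\hat V)$. The voltage on the cycle is denoted by $V_*(\psi)$. The phase response curve is $Z(\psi)=\partial\psi/\partial V|_{r=0}=\sum_nZ_ne^{in\psi}$.

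\begin{lemma}\label{lem:prc}
For all $\alpha>0$ and $\Idc>1$ we have $Z_0=d\omega/d\Idc>0$, $Z_1\ne0$, and $0<\omega<\Idc/\alpha$. The function $V_*(\psi)-V_*(\psi+\pi)$ does not vanish identically.
\end{lemma}

We choose the origin of $\psi$ so that $V_*(0)\ne V_*(\pi)$.

\subsection{Time multiplexing and performance measures}

The input $u_k$, $k=0,1,\dots$, is held for one clock cycle $T=N\theta$. During the $j$th node of that cycle the injected current is
\begin{equation}
 p=K\,m_j\,u_k,\qquad |m_j|\le1,
\end{equation}
where $K>0$ is the injection strength. The output is
\begin{equation}
 \hat y_k=w_0+\sum_{j=1}^Nw_j\,V(kT+j\theta).
\label{eq:readout}
\end{equation}
The initial state is deterministic, and the input is independent of the noise. We scale and shift the input to the interval $U=[1,3/2]$. The shift matters, because an input equal to zero would leave the junction running freely whatever the mask.

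Let $\mathcal F_L$ be the set of functions $F:U^L\to[-1,1]$ that are $1$-Lipschitz in the maximum norm. For a given mask and cycle $k\ge L-1$, the worst-case error is
\begin{equation}
 \err_L=\sup_{F\in\mathcal F_L}\inf_{\mathbf w}
 \big(\EE|\hat y_k-F(u_k,\dots,u_{k-L+1})|^2\big)^{1/2}.
\end{equation}
Thus one mask must serve all tasks, and only the weights are trained.

The NRMSE is the root mean squared error divided by the standard deviation of the target. For independent inputs uniform on $U$, the memory capacity~\cite{jaegerMC} is
\begin{equation}
 \MC=\sum_{d=0}^k\MC_d,\qquad \MC_d=1-\min_{\mathbf w}\mathrm{NRMSE}^2,
\end{equation}
where the target in $\MC_d$ is $u_{k-d}$. Bessel's inequality gives $\MC\le N$~\cite{jaegerMC,dambre}.

We call an operating point \emph{oscillating} if $\Idc>1$ and $\beta=\omega\theta$ is not a multiple of $2\pi$. The point OP2 of Ref.~\cite{source} has $\alpha=\Idc=1.5$ and $\theta=1$. It is oscillating in this sense, since $0<\beta<1$ by Lemma~\ref{lem:prc}. The point OP1 has $\alpha=1.5$, $\Idc=0.5$, and $K=0.25$.

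The constants $c$ and $C$, and those in $O(\cdot)$, may change from line to line. They depend only on $\alpha$, $\Idc$, $K$, $\theta$, and a bound on $|V(0)|$. In particular, they do not depend on $L$, $N$, $k$, $\Gamma$, or the mask.

\section{Mask Design and Optimal Performance}
\label{sec:results}

We begin with the elementary operations that a mask can perform on the phase and assemble them into a reservoir. We then show that thermal noise prevents any improvement in the order of its performance, and we compare it with fixed-point operation.

\subsection{Phase gates}

For an angle $q$ and a ratio $\kappa>0$, define the M\"obius map $G_{q,\kappa}$ of the circle by
\begin{equation}
 \tan\frac{G_{q,\kappa}(\psi)-q}{2}=\kappa\tan\frac{\psi-q}{2}.
\label{eq:G}
\end{equation}
It is the time-one flow of $\psi'=(\ln\kappa)\sin(\psi-q)$. Its inverse is $G_{q,1/\kappa}$, and its Lipschitz constant is $\max(\kappa,1/\kappa)$. For small $\kappa$ it pulls the phase toward $q$. For large $\kappa$ it magnifies a small neighborhood of $q$ and sends all other phases close to $q+\pi$.

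Although the input enters the current linearly, a mask can realize this map with an arbitrary nonlinear dependence of $q$ on the input. We call the corresponding mask segment a gate.

\begin{lemma}\label{lem:gate}
At an oscillating operating point there is a constant $C_0$ with the following property. Let $\Lambda\ge2$, $0<\eta\le1$, and $R=\lceil C_0\Lambda^7/\eta\rceil$. Let $1/\Lambda\le\kappa\le\Lambda$, and let $q:\mathbb R\to\mathbb R$ be smooth with $|q'|,|q''|\le\Lambda$. Then there is a mask segment of at most $9R^{21}$ nodes which, for every $u\in U$, takes every state $(\psi,r)$ with $|r|\le1$ to a state satisfying
\begin{equation}
 |\psi_\mathrm{out}-G_{q(u),\kappa}(\psi)|\le\eta,\qquad|r_\mathrm{out}|\le\eta,
\end{equation}
provided that $|z|\le R^{-22}$ during the segment.
\end{lemma}

The mechanism is as follows. A long run of equal mask values changes the Josephson frequency and rotates the phase by an angle $au$. A single kick between two opposite rotations therefore probes the phase response at $\psi+au$. A sum of such kicks over $a$ acts as a Fourier transform in $u$. It also selects the first harmonic of the response, because no integer multiple of $u\in U$ other than $u$ itself lies in $(1/2,2)$. The proof is in Appendix~\ref{app:gate}.

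\subsection{Reservoir response in the oscillating regime}

\begin{theorem}\label{thm:main}
Fix an oscillating operating point and any $K>0$. There is a constant $C$ such that the following holds. Let $L\ge1$, $0<\varepsilon\le1/2$, and
\begin{equation}
 0\le\Gamma\le\varepsilon^{CL},
\end{equation}
and let $\mu$ be a probability distribution on $U$. Then there is a mask, determined by $L$, $\varepsilon$, and $\mu$, with
\begin{equation}
 N\le\varepsilon^{-CL}\qquad\text{and}\qquad\err_L\le\varepsilon .
\end{equation}
The error bound holds for every input process whose samples each have distribution $\mu$, every initial state with $|\psi|\le\pi/2$ and $|r|\le1$, and every cycle $2L\le k\le\exp(\Gamma^{-1/4})$. The weights can be chosen independent of $k$ and of the initial state, with $|w_j|\le C$ for $j\ge1$.
\end{theorem}

For $\Gamma=0$ there is no upper limit on $k$. The inputs may have arbitrary temporal correlations.

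\begin{proof}
It suffices to obtain the error $C\varepsilon$ for all $\varepsilon$ below a small constant. Replacing $\varepsilon$ by a fixed power of itself then gives the statement.

Choose a constant $\ell_0\le1/2$ such that $|V_*(\psi)-V_*(\psi+\pi)|\ge c$ on $[-\ell_0,2\ell_0]$. Set
\begin{equation}
\begin{gathered}
 B=\lceil1/\varepsilon\rceil,\quad \lambda=\frac{\varepsilon^2}{B^2},\quad
 \ell=\frac{\ell_0}{L},\quad M=(B+1)^L,\\
 E=\frac{\varepsilon}{\ell\lambda^L},\quad D=\frac{\ell\lambda^L}{M},\quad
 \eta=\frac{D}{3ME}.
\end{gathered}
\end{equation}
We may assume $\lambda\le1/(24B)$.

\emph{Quantization.} Let $\delta=1/\lceil L/\varepsilon^2\rceil$. Divide $U$ into $B$ equal cells and each cell into $1/\delta$ equal open intervals. In each cell select an interval of least $\mu$-measure. The selected intervals have total measure at most $\delta$. Their complement consists of $B+1$ plateaus, numbered $i=0,\dots,B$, each of length at most $1/B$.

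Put $q(u)=i\ell/B$ on plateau $i$. Interpolate smoothly and monotonically across the selected intervals, and extend $q$ by constants outside $U$. Then $0\le q\le\ell$ and $|q'|,|q''|\le CB/\delta^2$.

\emph{Addresses.} Let $J=[-\ell,2\ell]$. For $\psi\in J$ and $q\in[0,\ell]$, the difference $x=\psi-q$ satisfies $|x|\le1/L$. The derivative of $G_{q,\lambda}$ is $\lambda/[\cos^2(x/2)+\lambda^2\sin^2(x/2)]$. Hence
\begin{equation}
 \lambda\le G_{q,\lambda}'\le\lambda\Big(1+\frac1{3L^2}\Big),\quad
 |G_{q,\lambda}-q|\le3\lambda\ell\quad\text{on }J.
\label{eq:contract}
\end{equation}
In particular, these maps send $J$ into itself. A composition of $j\le L$ of them has derivative between $\lambda^j$ and $2\lambda^j$.

Write $f_i=G_{i\ell/B,\lambda}$. To each of the $M$ words $v=(v_0,\dots,v_{L-1})\in\{0,\dots,B\}^L$ assign the address
\begin{equation}
 \sigma_v=f_{v_0}\circ\dots\circ f_{v_{L-1}}(0).
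\end{equation}
If $v$ and $v'$ first differ at position $j$, Eq.~\eqref{eq:contract} gives
\begin{equation}
 |\sigma_v-\sigma_{v'}|\ge\lambda^j\Big(\frac\ell B-6\lambda\ell\Big)\ge\frac{\lambda^j\ell}{2B}.
\label{eq:sep}
\end{equation}
For given $v$ there are at most $(B+1)^{L-j}$ such words $v'$. Since $(B+1)\lambda\le1/2$, summing a geometric series yields
\begin{equation}
 \sum_{v'\ne v}\frac1{|\sigma_v-\sigma_{v'}|}\le\frac{CB^2}{\ell\lambda^{L-1}}=C\varepsilon E .
\label{eq:sum}
\end{equation}

\emph{The mask.} The mask starts with the gate $G_{q(u),\lambda}$, which writes the present input. For each word $v$ it then contains the gate $G_{\sigma_v,E}$, which magnifies the address $\sigma_v$, followed by $G_{\sigma_v,1/E}$, which undoes the magnification. All gates have accuracy $\eta$.

The numbers $E$, $1/\lambda$, $CB/\delta^2$, $M$, and $1/\eta$ are at most $\varepsilon^{-CL}$. Lemma~\ref{lem:gate} therefore applies to all gates with a common $R\le\varepsilon^{-CL}$, and
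\[
 N\le9(2M+1)R^{21}\le\varepsilon^{-CL}.
\]
We take the constant in the theorem large enough that $\Gamma\le\min(R^{-88},1/N,\varepsilon^2/M^2)$. Until the last step we assume that $|z|\le\Gamma^{1/4}$ on $[0,(k+1)T]$, so that every gate works as stated.

\emph{Storage.} Let $\psi_k$ be the phase at the start of cycle $k$, and let $\psi_k^+=G_{q(u_k),\lambda}(\psi_k)$. Each pair of mutually inverse gates displaces the phase by at most $2E\eta$. Before each pair, and at the end of the cycle, the phase is therefore within $\eta+2ME\eta\le D$ of $\psi_k^+$.

Let $d_k$ be the distance of $\psi_k$ from $[0,\ell]$. As long as $d_k\le\pi/2$, Eq.~\eqref{eq:G} and $D\le\lambda\ell$ give
\[
 d_{k+1}\le2\lambda(d_k+\ell)+\lambda\ell .
\]
For $k\ge L$ we obtain $d_k\le(2\lambda)^L\pi/2+6\lambda\ell\le\ell$ if $\varepsilon$ is small, uniformly in $L$. Thus $\psi_k$ and $\psi_k^+$ lie in $J$ for all $k\ge L$.

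Suppose now that $k\ge2L$ and that $u_k,\dots,u_{k-L+1}$ lie on the plateaus $v_0,\dots,v_{L-1}$. Iterating Eq.~\eqref{eq:contract} from $\psi_{k-L+1}\in J$, we find
\begin{equation}
 |\psi_k^+-\sigma_v|\le4\lambda^L\ell+D\le5\varepsilon/E .
\label{eq:stored}
\end{equation}
By Eq.~\eqref{eq:sep}, $\sigma_v$ is then the address nearest to $\psi_k^+$.

\emph{Readout.} For $\psi\in J$ define
\begin{equation}
 b_v(\psi)=\frac{V_*(G_{\sigma_v,E}(\psi))-V_*(\sigma_v+\pi)}{V_*(\sigma_v)-V_*(\sigma_v+\pi)} .
\end{equation}
The denominator is bounded away from zero. With $x=\psi-\sigma_v$, Eq.~\eqref{eq:G} shows that $G_{\sigma_v,E}(\psi)$ lies within $2E|x|$ of $\sigma_v$ and within $4/(E|x|)$ of $\sigma_v+\pi$. Therefore
\begin{equation}
 |b_v|\le C,\quad|b_v-1|\le CE|x|,\quad|b_v|\le\frac C{E|x|}.
\label{eq:bump}
\end{equation}
If $\sigma_v$ is an address nearest to $\psi$, then $|\psi-\sigma_{v'}|\ge|\sigma_v-\sigma_{v'}|/2$ for every $v'$. Equation~\eqref{eq:sum} then gives
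\begin{equation}
 \sum_{v'\ne v}|b_{v'}(\psi)|\le C\varepsilon .
\label{eq:cross}
\end{equation}

The voltage sampled at the last node of the gate $G_{\sigma_v,E}$ equals
\[
 V_*(G_{\sigma_v,E}(\psi_k^+))+O(ED),\qquad ED=\varepsilon/M .
\]
An affine function of this one sample thus gives a feature $\tilde b_v=b_v(\psi_k^+)+O(\varepsilon/M)$. Let $\bar u_v\in U^L$ be the vector of midpoints of the plateaus in $v$. For $F\in\mathcal F_L$ we take
\begin{equation}
 \hat y_k=\sum_vF(\bar u_v)\,\tilde b_v .
\end{equation}
This has the form~\eqref{eq:readout}, with $|w_j|\le C$ for $j\ge1$.

\emph{Error.} If the last $L$ inputs lie on plateaus, Eqs.~\eqref{eq:stored}, \eqref{eq:bump}, and \eqref{eq:cross} give $\hat y_k=F(\bar u_v)+O(\varepsilon)$. By the Lipschitz property this is within $C\varepsilon$ of the target.

The probability that one of these inputs misses the plateaus is at most $L\delta\le\varepsilon^2$. In that case Eqs.~\eqref{eq:bump} and \eqref{eq:cross} still give $|\hat y_k|\le C$.

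Finally, by Eq.~\eqref{eq:tail}, the assumption on $z$ fails with probability at most
\[
 C\,\Gamma^{-1}\exp\big(\Gamma^{-1/4}-c\,\Gamma^{-1/2}\big)\le C\Gamma^2 .
\]
Since $\hat V$ is bounded and $z$ is Gaussian, $\EE\hat y_k^4\le CM^4$. By the Cauchy--Schwarz inequality, this event adds at most $CM^2\Gamma\le C\varepsilon^2$ to the mean squared error. The total is therefore at most $C\varepsilon^2$.
\end{proof}

\begin{corollary}\label{cor:achieve}
Under the same conditions on the operating point, initial state, and cycle, let $\Gamma>0$ be small. For each $L\le c\ln(1/\Gamma)$ there is a mask with $\err_L\le\Gamma^{c/L}$. There is also a mask with $\MC\ge c\ln(1/\Gamma)$. Both have $N\le1/\Gamma$.
\end{corollary}

\begin{proof}
For the first claim take $\varepsilon=\Gamma^{1/(CL)}$ in Theorem~\ref{thm:main}. For the second take $\varepsilon=1/10$ and $L=\lfloor\ln(1/\Gamma)/(C\ln10)\rfloor$. The targets $u_{k-d}-1$ with $d<L$ belong to $\mathcal F_L$ and have variance $1/48$. Hence $\MC_d\ge1-48/100>1/2$ for each of them.
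\end{proof}

\subsection{Limits set by thermal noise}

The next result holds at every operating point and for masks of any length.

\begin{theorem}\label{thm:limit}
Let the inputs be independent and uniform on $U$, and let $0<\Gamma\le1/2$. For every mask,
\begin{equation}
 \MC\le2\ln(1/\Gamma)+C,\qquad\err_L\ge c\,\Gamma^{1/(L-1)}\quad(L\ge2).
\end{equation}
Both bounds remain valid if Eq.~\eqref{eq:readout} is replaced by an arbitrary function of $u_k$ and of the voltage during cycle $k$.
\end{theorem}

\begin{proof}
Let $x_k=(\phi,V)(kT)$, with $k\ge1$. The voltage during cycle $k$ is determined by $x_k$, $u_k$, and fresh noise. All information about earlier inputs must therefore pass through $x_k$. We write $\info$ for mutual information and $S$ for differential entropy, and use their standard properties~\cite{cover}. We first show that
\begin{equation}
 \info(u_0,\dots,u_{k-1};x_k)\le\ln(1/\Gamma)+C .
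\label{eq:info}
\end{equation}

Let $Y$ consist of $u_{k-1}$ and the state at time $kT-\theta$. By data processing, the left side is at most $S(x_k)-S(x_k|Y)$. Since $\phi$ lies on a circle and $\EE V^2\le C$, we have $S(x_k)\le C$.

Now condition on $Y$. Let $\bar\phi$ be the noise-free solution over the last node, starting from the given state. Gronwall's inequality gives $\EE(\phi-\bar\phi)^2\le C\Gamma$ throughout that node.

Replacing $\sin\phi$ by $\sin\bar\phi$ in Eq.~\eqref{eq:jj} defines a Gaussian process. Its final covariance is $\Gamma\Sigma$, where $\Sigma$ is a positive definite $2\times2$ matrix depending only on $\alpha$ and $\theta$. Its final density $\pi^\circ$, wrapped onto the cylinder, is thus at most $C/\Gamma$. Let $\pi$ be the true conditional density of $x_k$. By Girsanov's theorem~\cite{karatzas} and data processing, the relative entropy satisfies
\begin{equation}
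 \mathrm{KL}(\pi\|\pi^\circ)\le\frac1{4\alpha\Gamma}\,
 \EE\!\int_{kT-\theta}^{kT}\!(\sin\phi-\sin\bar\phi)^2d\tau\le C .
\end{equation}
It follows that $\int\pi\ln\pi\le C+\ln(C/\Gamma)$, which proves Eq.~\eqref{eq:info}.

Put $\info_d=\info(u_{k-d};x_k)$. Independence of the inputs gives
\begin{equation}
 \sum_{d=1}^k\info_d\le\ln(1/\Gamma)+C .
\label{eq:budget}
\end{equation}
A uniform variable $u$ of variance $s^2$ satisfies $\EE e^{t(u-\EE u)}\le e^{t^2s^2/2}$. For any other distribution of $u$, the variational formula for relative entropy then bounds the squared shift of the mean by $2s^2\,\mathrm{KL}$. Applying this to the distribution of $u_{k-d}$ given $x_k$, we obtain
\begin{equation}
 \MC_d\le\frac{\operatorname{var}\EE[u_{k-d}|x_k]}{s^2}\le2\info_d\qquad(d\ge1).
\label{eq:MCd}
\end{equation}
Together with $\MC_0\le1$, this proves the capacity bound.

By Eq.~\eqref{eq:budget}, some $d\in\{1,\dots,L-1\}$ has $\info_d\le[\ln(1/\Gamma)+C]/(L-1)$. Every estimate of $u_{k-d}$ has mean squared error at least
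\[
 \frac{e^{2S(u_{k-d}|x_k)}}{2\pi e}=\frac{e^{-2\info_d}}{8\pi e}\ge c\,\Gamma^{2/(L-1)} .
\]
Since $u_{k-d}-1$ is a target in $\mathcal F_L$, the error bound follows.
\end{proof}

Corollary~\ref{cor:achieve} and Theorem~\ref{thm:limit} establish Eqs.~\eqref{eq:law1} and \eqref{eq:law2}.

The number of nodes in Theorem~\ref{thm:main} also has the right form. For independent uniform inputs, any reservoir with $N$ nodes and a linear readout obeys
\begin{equation}
 \err_L\ge\frac{(2N+2)^{-1/L}}{8(L+2)} .
\label{eq:width}
\end{equation}
We recall the standard argument~\cite{pinkus}. Divide $U^L$ into $n^L$ equal cubes, with $n=\lceil(2N+2)^{1/L}\rceil$. To each cube attach the function that equals the distance to its boundary inside the cube and vanishes outside. These functions are orthogonal and have equal norms. Every sum of them with signs $\pm1$ lies in $\mathcal F_L$ and has squared norm $2/[(4n)^2(L+1)(L+2)]$.

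On average over the signs, a subspace of dimension $N+1\le n^L/2$ captures at most half of this squared norm. This gives Eq.~\eqref{eq:width}. In particular, for small $\varepsilon\le L^{-2}$, every reservoir needs $\ln N\ge cL\ln(1/\varepsilon)$. The single junction attains this order.

\subsection{Effect of the bias current}

At OP1 the junction relaxes throughout the clock cycle. A longer mask then provides more features but erases more memory. The following lemma, proved in Appendix~\ref{app:fixed}, makes the relaxation uniform over all masks. Its current range is the full range swept at OP1 in Ref.~\cite{source}, and it includes OP1 with our normalization of the input.

\begin{lemma}\label{lem:fixed}
Let $\alpha=1.5$, $0.025\le\Idc+p(\tau)\le0.975$, and $|z|\le0.005$. Then Eq.~\eqref{eq:path} has a forward-invariant polygon $\mathcal H$ containing the fixed point $(\pi/6,0)$. Two solutions in $\mathcal H$ with the same $p$ and $z$ are within $Ce^{-c\tau}$ of each other after a time $\tau$.
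\end{lemma}

\begin{theorem}\label{thm:fixed}
Let $\alpha=1.5$, let the total current stay in $[0.025,0.975]$, and let the junction start in $\mathcal H$. Let the inputs be independent and uniform on $U$. There is a constant $c_1>0$ such that, for small $\Gamma>0$, every mask, and every running time $(k+1)T\le e^{c_1/\Gamma}$,
\begin{equation}
\begin{gathered}
 \MC\le C\sqrt{\ln(1/\Gamma)},\\
 \err_L\ge\frac cL\,[\ln(1/\Gamma)]^{-1/L}\quad(L\ge3).
\end{gathered}
\end{equation}
\end{theorem}

The restriction on the running time makes thermally activated phase slips improbable.

\begin{proof}
We first show that noise hides small differences between states. Consider two states $x$ and $x'$ driven by the same current for a time $\theta$. Let $\xi$ be the cubic polynomial with $(\xi,\xi')(0)=x'-x$ and $(\xi,\xi')(\theta)=0$.

If $\phi$ is the solution from $x$, then $\phi+\xi$ starts from $x'$ and ends in the same state as $\phi$. It solves Eq.~\eqref{eq:jj} with the additional drift
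\[
 \xi''+\alpha\xi'+\sin(\phi+\xi)-\sin\phi=O(|x-x'|).
\]
By Girsanov's theorem and Pinsker's inequality, the distributions reached from $x$ and $x'$ differ in total variation by at most $C|x-x'|/\sqrt\Gamma$.

Now fix $2\le d\le k$. Run a second junction with the same noise and the same inputs, except that $u_{k-d}$ is replaced by an independent copy. Its state $\tilde x_k$ is independent of $u_{k-d}$.

Choose $c_1$ so that the exponential in Eq.~\eqref{eq:tail} at $x=0.005$ is $e^{-2c_1/\Gamma}$. Then $|z|\le0.005$ up to time $kT-\theta$, except with probability $Ce^{-c_1/\Gamma}$. On this event, Lemma~\ref{lem:fixed} shows that the two states at time $kT-\theta$ differ by at most $Ce^{-c(d-1)N}$.

Let $y=u_{k-d}-5/4$ and $g(x)=\EE[y\,|\,x_k=x]$. Both are bounded by $1/4$, and
\[
 \EE\,g(x_k)^2=\EE\big\{y\,[g(x_k)-g(\tilde x_k)]\big\}.
\]
We condition on all inputs and on the noise up to time $kT-\theta$, and apply the total variation bound to the last node. The first inequality in Eq.~\eqref{eq:MCd} then gives
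\begin{equation}
 \MC_d\le C\,\Gamma^{-1/2}e^{-c(d-1)N}+Ce^{-c_1/\Gamma}.
\label{eq:forget}
\end{equation}

We also have $\MC_d\le1$ and $k\le e^{c_1/\Gamma}/\theta$. Summing over $d$ therefore gives $\MC\le C+C\ln(1/\Gamma)/N$. Combining this with $\MC\le N$ proves the capacity bound.

If $N\ge C_1\ln(1/\Gamma)$ with $C_1$ large, Eq.~\eqref{eq:forget} gives $\MC_2\le1/2$. The target $u_{k-2}-1$ then has error at least $96^{-1/2}$. If instead $N<C_1\ln(1/\Gamma)$, the error bound follows from Eq.~\eqref{eq:width}.
\end{proof}

Optimizing the mask thus reverses the ranking of the two regimes. To compute functions of three inputs with small error $\varepsilon$, OP1 requires $\Gamma\le\exp(-c\varepsilon^{-3})$, whereas $\Gamma\le\varepsilon^C$ suffices at OP2. The reason is that the phase of an oscillation does not relax. It holds its contents during an arbitrarily long readout and forgets only when the mask contracts it. This does not conflict with the simulations of Ref.~\cite{source}, which used short random masks.

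\subsection{Prediction of the Lorenz system}

Let $X_k=X(k\Delta t)$ be the sampled first coordinate of the Lorenz system, with any $\Delta t>0$. Let the orbit be distributed according to any invariant probability measure with $\operatorname{var}X>0$. The input $u_k\in U$ is an affine rescaling of $X_k$, and the target is $X_{k+1}$.

\begin{corollary}\label{cor:lorenz}
At any oscillating operating point there are constants $A,\gamma>0$, which may also depend on the task, with the following property. For every $N$ and $\Gamma$ there are a mask with at most $N$ nodes and a linear readout such that
\begin{equation}
 \mathrm{NRMSE}\le A\,(N^{-\gamma}+\Gamma^{\gamma})
\end{equation}
for the initial states and cycles of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Appendix~\ref{app:lorenz} shows that, for some finite $L$, the target is a constant multiple of a function in $\mathcal F_L$. Apply Theorem~\ref{thm:main} with $\gamma=1/(CL)$ and $\varepsilon=\max(N^{-\gamma},\Gamma^\gamma)$. If $\varepsilon>1/2$, the constant readout suffices.
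\end{proof}

Reference~\cite{source} compares its errors with the values $0.02$, $0.014$, and $0.006$ reported for reservoirs with delayed feedback. Corollary~\ref{cor:lorenz} shows that a solitary junction at OP2 goes below all of these once $N$ is large enough and $\Gamma$ small enough, without any added delay. This is not a comparison at equal size. Those systems use between $30$ and $250$ nodes, and our construction uses vastly more.

\section{Conclusions}
\label{sec:concl}

We have determined how the optimal performance of a single-junction reservoir scales with temperature. For tasks of depth $L$, the logarithm of the inverse error is of order $\ln(1/\Gamma)/L$, and the memory capacity is of order $\ln(1/\Gamma)$. Both orders are attained in the oscillating regime with arbitrarily weak injection, a task-independent mask, and a linear readout. Neither is attainable at the fixed-point operation OP1. In the noise-free model, the Lorenz prediction error can be made arbitrarily small.

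The results have clear limitations. The constants in the upper and lower bounds do not match, and the exponents in Lemma~\ref{lem:gate} are large. The mask must be computed from the phase response and applied with high precision. The errors refer to optimal weights, not to weights estimated from a finite training set. We have performed no simulations and make no claim of improved performance for $N$ of order $20$ or at a particular experimental temperature.

Future work could seek the sharp coefficient of $\ln(1/\Gamma)$ in the capacity and shorter realizations of the gates. Numerical mask optimization in the oscillating regime, starting from a contraction followed by reversible readout operations, would show how much of the asymptotic advantage survives at practical sizes.

\appendix

\section{Benchmark Task}
\label{app:lorenz}

The Lorenz system~\cite{lorenz} is
\begin{equation}
\begin{aligned}
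 \dot s_1&=10(s_2-s_1),\\
 \dot s_2&=28s_1-s_2-s_1s_3,\\
 \dot s_3&=s_1s_2-\tfrac83s_3,
\end{aligned}
\end{equation}
with $X=s_1$. All solutions exist for positive times and eventually remain in a fixed ball $\mathcal B$. This ball therefore supports every invariant probability measure. The sample $X_j(s)$ obtained from the initial condition $s$ is real analytic on $\mathbb R^3$.

We use an ascending-chain argument, as in the observability theory of analytic systems~\cite{gauthier}. Frisch's theorem~\cite{frisch,siu} states that the ring of germs of holomorphic functions on a compact semianalytic set with a basis of Stein neighborhoods is Noetherian. A closed ball in $\mathbb R^6\subset\mathbb C^6$ is such a set, since it is convex. Take one containing $\mathcal B\times\mathcal B$, and let
\[
 \Delta_j(s,s')=X_j(s)-X_j(s').
\]
The ideals generated by $\Delta_0,\dots,\Delta_{n-1}$ increase with $n$ and must stabilize. Hence, for some $L\ge1$, we have $\Delta_L=\sum_{j<L}g_j\Delta_j$ with $g_j$ holomorphic near the ball. The $g_j$ are bounded on the ball, so
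\begin{equation}
 |X_L(s)-X_L(s')|\le A_0\max_{j<L}|X_j(s)-X_j(s')|
\end{equation}
for all $s,s'\in\mathcal B$ and some constant $A_0$.

The next sample is thus a well-defined Lipschitz function of the preceding $L$ samples. We express it in terms of the rescaled inputs and extend it to $U^L$ with the same Lipschitz constant. Dividing by a constant gives an element of $\mathcal F_L$.

\section{Phase Coordinates and Phase Response}
\label{app:phase}

We recall the construction of the coordinates~\eqref{eq:floquet}. Let $P=2\pi/\omega$, and let $\Pi$ and $t$ be the return map and the return time on the section $\phi=0$. The vector field has divergence $-\alpha$, so $\Pi$ has multiplier $e^{-\alpha P}$ at its fixed point.

Let $\tilde r$ be the Koenigs linearizing coordinate, which satisfies $\tilde r\circ\Pi=e^{-\alpha P}\tilde r$, and let $s=\sum_{n\ge0}(P-t\circ\Pi^n)$. Both are locally uniform limits of functions analytic in $V$ and in the bias, and are therefore analytic in both. We have $s\circ\Pi=s-P+t$. Consequently $\psi=\omega s$ and $r=e^{-\alpha s}\tilde r$ extend consistently along the flow by Eq.~\eqref{eq:floquet}.

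\begin{proof}[Proof of Lemma~\ref{lem:prc}]
Along the cycle, $Y=\partial_\phi\psi$ and $Z=\partial_V\psi$ satisfy the adjoint equations and the normalization
\begin{equation}
 Y'=Z\cos\phi,\quad Z'=\alpha Z-Y,\quad YV+ZV'=\omega .
\end{equation}
Eliminating $Y$ gives $(Z/V)'-\alpha Z/V=-\omega/V^2$. The unique periodic solution is
\begin{equation}
 Z(\tau)=\omega V(\tau)\int_0^\infty\frac{e^{-\alpha s}}{V(\tau+s)^2}\,ds>0,
\end{equation}
so $Z_0>0$. On the cycle at bias $\Idc+p$ we have $r=O(p)$ and $\psi'=\omega+pZ(\psi)+O(p^2)$. Integrating $d\psi/\psi'$ over one turn gives $d\omega/d\Idc=Z_0$.

The adjoint equations also imply
\begin{equation}
 (e^{-\alpha\tau}Z')'=-e^{-\alpha\tau}Z\cos\phi .
\end{equation}
Since $\phi$ increases, each period consists of one interval with $\cos\phi\ge0$ and one with $\cos\phi\le0$. On each of them $e^{-\alpha\tau}Z'$ is strictly monotone. Hence $Z'$ has at most two zeros per period, and by periodicity it has exactly two, both with a change of sign.

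There is a function $\cos(\psi-\psi_0)-c_0$ with the same signs as $Z'$. The integral of their product over a period is positive, while $Z'$ has zero mean. Therefore $Z_1\ne0$.

The mean voltage over a period is $\langle V\rangle=\omega$, and energy balance gives $\alpha\langle V^2\rangle=\Idc\,\omega$. Since $V$ is not constant, $\langle V^2\rangle>\omega^2$, and so $\omega<\Idc/\alpha$.

Finally, suppose that $V$ had period $P/2$. Then $\phi(\tau+P/2)=\phi(\tau)+\pi$. The equation of motion would give $\sin\phi=-\sin\phi$ along the entire cycle, which is impossible.
\end{proof}

\section{Construction of the Gates}
\label{app:gate}

We prove Lemma~\ref{lem:gate}. Let $\zeta\le R^{-22}$ be a bound on $|z|$. By increasing $C_0$ we may assume that $R$ is larger than any fixed multiple of $\Lambda^3$.

\emph{Runs and kicks.} Apply a small constant current $p$ for $n$ nodes, starting with $|r|\le1$. The coordinates~\eqref{eq:floquet} for the bias $\Idc+p$ differ by $O(p)$ from those for $\Idc$. In the new coordinates the noise changes both velocities by $O(\zeta)$, and the frequency is $\omega+Z_0p+O(p^2)$. Transforming back, we obtain
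\begin{equation}
\begin{aligned}
 \psi&\mapsto\psi+n\beta+n\theta Z_0p+O(|p|+np^2+n\zeta),\\
 r&\mapsto e^{-\alpha n\theta}r+O(|p|+\zeta).
\end{aligned}
\label{eq:run}
\end{equation}
The trajectory stays in the region where the coordinates are valid.

For a single node we integrate $\psi'=\omega+p\,\partial_V\psi+O(\zeta)$ directly and find
\begin{equation}
 \psi\mapsto\psi+\beta+p\,h(\psi)+O(p^2+|pr|+\zeta),
\label{eq:kick}
\end{equation}
where $h(\psi)=\int_0^\theta Z(\psi+\omega s)\,ds=\sum_jh_je^{ij\psi}$. Its first Fourier coefficient is $h_1=Z_1(e^{i\beta}-1)/(i\omega)$. This is nonzero by Lemma~\ref{lem:prc} and the assumption on $\beta$.

\emph{Blocks.} By Dirichlet's approximation theorem there is an integer $1\le n_0\le R^{12}$ with $n_0\beta$ within $2\pi R^{-12}$ of a multiple of $2\pi$. Put $n=R^6n_0$. Then $R^6\le n\le R^{18}$, and $n\beta=O(R^{-6})$ modulo $2\pi$.

For $|a|\le R$ and small $\nu$, define a block of $3n$ nodes by the successive values
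\begin{equation}
 Km_j=\begin{cases}
 a/(n\theta Z_0)&\text{for $n$ nodes},\\
 \nu&\text{for one node},\\
 -a/(n\theta Z_0)&\text{for $n$ nodes},\\
 0&\text{for $n-1$ nodes}.
 \end{cases}
\end{equation}
In the two driven runs, $|p|=O(R^{-5})$, $np^2=O(R^{-4})$, and $n\zeta\le R^{-4}$. After the first run, $r=O(R^{-5})$. The free rotations add up to $3n\beta$. Equations~\eqref{eq:run} and \eqref{eq:kick} therefore show that the block acts as
\begin{equation}
 \psi\mapsto\psi+\nu u\,h(\psi+au)+O(\nu^2+R^{-4})
\label{eq:block}
\end{equation}
and ends with $r=O(R^{-4})$.

\emph{Fourier synthesis.} Fix a smooth cutoff $\chi$ that equals one on $U$ and is supported in $(1/2,2)$. Define
\begin{equation}
 \hat\rho(x)=-\frac{i\ln\kappa}{2xh_1}\,\chi(x)\,e^{-iq(x)}\qquad(x>0),
\end{equation}
with $\hat\rho(0)=0$ and $\hat\rho(-x)=\overline{\hat\rho(x)}$. The function
\[
 \rho(a)=\frac1{2\pi}\int\hat\rho(x)\,e^{-iax}dx
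\]
is real. The first two derivatives of $\hat\rho$, and $\hat\rho$ itself, are $O(\Lambda^3)$. Two integrations by parts give
\begin{equation}
 |\rho(a)|+|\rho'(a)|\le\frac{C\Lambda^3}{1+a^2}.
\label{eq:rho}
\end{equation}
For $u\in U$ and integer $j$, we have $\hat\rho(ju)=0$ unless $j=\pm1$. Fourier inversion thus yields the exact identity
\begin{equation}
\begin{aligned}
 u\!\int\!\rho(a)\,h(\psi+au)\,da&=u\sum_jh_j\,\hat\rho(ju)\,e^{ij\psi}\\
 &=(\ln\kappa)\sin(\psi-q(u)).
\end{aligned}
\label{eq:synth}
\end{equation}

\emph{Sweeps.} A sweep consists of the blocks with
\[
 a_l=l/R,\qquad\nu_l=\rho(a_l)/R^2,\qquad|l|\le R^2 .
\]
All mask values are less than one in modulus if $C_0$ is large. By Eq.~\eqref{eq:rho}, $\sum_l|\nu_l|=O(\Lambda^3/R)$. The phase at the ends of the blocks therefore varies by $O(\Lambda^3/R)$ within a sweep. Adding the increments~\eqref{eq:block}, we find that a sweep changes the phase by
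\[
 \sum_l\nu_l\,u\,h(\psi+a_lu)+O(\Lambda^6/R^2).
\]
The sum is $1/R$ times a Riemann sum for the left side of Eq.~\eqref{eq:synth}. By Eq.~\eqref{eq:rho}, the truncation and discretization errors of that Riemann sum are $O(\Lambda^3/R)$. A sweep thus agrees, up to $O(\Lambda^6/R^2)$, with the flow of $\psi'=(\ln\kappa)\sin(\psi-q(u))$ over the time $1/R$.

The gate consists of $R$ sweeps. Over times at most one, this flow has Lipschitz constant at most $\Lambda$. The total phase error is therefore $O(\Lambda^7/R)$. For large $C_0$, both this error and the final amplitude are at most $\eta$. The number of nodes is $R(2R^2+1)\,3n\le9R^{21}$. \hfill$\square$

\section{Contraction in the Fixed-Point Regime}
\label{app:fixed}

We prove Lemma~\ref{lem:fixed}. Put $w=\phi+4\hat V/3$ and $I=\Idc+p$, and define $\mathcal H$ by
\begin{equation}
\begin{gathered}
 -0.4\le\phi\le1.55,\qquad-0.66\le\hat V\le0.915,\\
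 -0.39\le w\le1.54 .
\end{gathered}
\end{equation}
This polygon contains $(\pi/6,0)$. We check that the vector field~\eqref{eq:path} points strictly inward on each of its six sides.

On $\phi=1.55$ we have $\hat V\le-0.0075$, and on $\phi=-0.4$ we have $\hat V\ge0.0075$. Since $|z|\le0.005$, the velocity $\phi'$ has the required sign on both.

On $\hat V=0.915$ we have $\hat V'\le0.975+\sin0.4-1.3725<0$. On $\hat V=-0.66$ we have $\hat V'\ge0.025-1+0.99>0$.

For the remaining sides we use
\begin{equation}
 w'=\tfrac43\big[I-\sin\phi-\tfrac9{16}(w-\phi)\big]+z .
\end{equation}
On $w=1.54$ the phase lies in $[0.32,1.55]$. The bracket is convex in $\phi$ there and is below $-0.019$ at both ends. On $w=-0.39$ the phase lies in $[-0.4,0.49]$. The bracket decreases in $\phi$ there and exceeds $0.049$ at the right end. In both cases it dominates $z$, so $\mathcal H$ is invariant.

The phase difference $\xi$ of two solutions in $\mathcal H$ with the same $p$ and $z$ obeys
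\[
 \xi''+\alpha\xi'+g(\tau)\,\xi=0,\qquad\cos1.55\le g\le1 .
\]
Let $v=\xi'+\alpha\xi/2$ and $Q=v^2+\alpha^2\xi^2/4$. Using $|\xi v|\le Q/\alpha$ and $\alpha^2>2\ge2g$, we obtain
\begin{equation}
 Q'=-\alpha Q+(\alpha^2-2g)\,\xi v\le-\frac{2g}{\alpha}\,Q .
\end{equation}
Since $\cos1.55>0$ and $\mathcal H$ is bounded, the lemma follows. \hfill$\square$

\section{Physical Scales}

For a critical current $I_c$, the noise strength is $\Gamma=2ek_BT_b/(\hbar I_c)$. At $4.2\,$K this gives $\Gamma\approx0.18\,\mu\mathrm A/I_c$, or about $2\times10^{-4}$ for $I_c=1\,$mA. The constants in Theorem~\ref{thm:main} are too large to guarantee useful accuracy at this value. Equation~\eqref{eq:jj} neglects quantum fluctuations, so the limit $\Gamma\to0$ is a statement about the classical model. Physically, it is best read as increasing $E_J$ at fixed temperature and fixed dimensionless parameters.

\end{document}
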